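\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}

\begin{document}
\title{Transcendence measures without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental holomorphic function on a plane domain. We prove that, for infinitely many $n$, polynomials of degree $n$ restricted to the graph of $f$ satisfy the Bezout, doubling and Markov inequalities of one-variable polynomials of degree $O(n^2)$. For entire functions of any order, including infinite order, this degree is $(1+o(1))n^2$. The same constant $1$ is obtained for arbitrary $f$ on small disks, and there it is best possible.
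\end{abstract}
\maketitle

\section{Introduction}

A polynomial of degree $n$, restricted to a plane algebraic curve, behaves like a polynomial in one variable of degree proportional to $n$. Its zeros are counted by Bezout's theorem and its growth is controlled by doubling inequalities \cite{FN}, \cite{RY}. On a transcendental curve the corresponding degree is at least quadratic in $n$. For the graph of $e^z$, quadratic upper bounds go back to Tijdeman \cite{Ti}. Here we obtain such bounds for all transcendental graphs, along a sequence of degrees.

We write $\Delta_r=\{|z|\le r\}$, $\Delta=\Delta_1$ and $M(r,F)=\max_{\Delta_r}|F|$. Let $\PP_n$ be the space of polynomials on $\C^2$ of degree at most $n$, let $\|P\|$ be the uniform norm on $\Delta^2$, and put $P_f(z)=P(z,f(z))$. The function $f$ is {\it transcendental} if $P_f\not\equiv0$ whenever $P\ne0$. We denote by $\mu_n(R)=\mu_n(R,f)$ the least $\mu$ such that $F=P_f$ has the following properties for every non-zero $P\in\PP_n$:

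\smallskip
1) {\it Bezout inequality:} $F$ has at most $\mu$ zeros in $\Delta_R$, with multiplicities;

2) {\it Doubling inequality:} $M(s,F)\le(s/r)^\mu M(r,F)$ for $0<r\le s\le R$;

3) {\it Markov inequality:} $M(r,F')\le\mu M(r,F)/r$ for $0<r\le R$.
\smallskip

\noindent Thus $\mu_n(R)$ bounds the quantities $Z_n(r)$ and $m_n(r)/\log r$ of \cite{CP3} for $1<r\le R$. For entire $f$ we also consider the transcendence measure
$$e_n=\max\{\log\|P\|:\,P\in\PP_n,\ M(1,P_f)\le1\}.$$

If $F$ vanishes at $0$ to order $\nu$, then by the Schwarz lemma none of 1)--3) holds with $\mu<\nu$. By counting dimensions, some $P_f$ vanishes to order at least $(n^2+3n)/2$. Hence $\mu_n(R)\ge n^2/2$ for all $f$, $n$ and $R$. If $f$ is entire of order $0<\rho<\infty$, the Schwarz lemma on the disk of radius $n^{1/(\rho+\epsilon)}$ also gives $e_n\ge(\frac1{2\rho}-o(1))n^2\log n$. The constants in these lower bounds are attained by $e_n$ and $m_n$ for $f=e^z$ \cite{CP1}. Quadratic upper bounds cannot hold for all $n$, even for functions of order 1 \cite{CP2}.

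Coman and Poletsky \cite[Theorem 1.1]{CP3} proved that an entire function of order $0<\rho<\infty$ has a sequence of degrees $n_j$ for which $e_{n_j}\le Cn_j^2\log n_j$, and for which Bezout, doubling and Markov inequalities hold on each fixed disk with $\mu=Cn_j^2$. Their constants depend on $\rho$, and the one in the doubling inequality exceeds $e^{300}$. Brudnyi \cite[Theorem 2.5]{Br1} extended this to order zero and to several variables, again with constants depending on $\rho$. For infinite order he obtained $\mu=n_j^{2+o(1)}$; see also \cite{Br2}, and \cite{Ra} for a recent application. These proofs use the growth of $f$ on large disks. For functions on a bounded disk, Comte and Yomdin \cite{CY} gave polynomial Bezout bounds under hypotheses on the Taylor coefficients. (Their introduction quotes the bound of \cite{CP3} for arbitrary analytic functions, but \cite{CP3} proves it for entire functions of finite order.)

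Our first theorem removes the hypothesis on the order and replaces the constants in 1)--3) by $1$.

\begin{Theorem}\label{T:entire}
For every transcendental entire function $f$ there are integers $n_j\nearrow\infty$ and positive numbers $R_j\to\infty$, $\epsilon_j\to0$ such that
$$\mu_{n_j}(R_j)\le(1+\epsilon_j)\,n_j^2.$$
If $f$ has order $0<\rho<\infty$, they can be chosen so that moreover
$$R_j=n_j^{1/\rho-\epsilon_j},\qquad e_{n_j}\le\Big(\frac1\rho+\epsilon_j\Big)n_j^2\log n_j.$$
\end{Theorem}

The first assertion comes from a local theorem, whose constant is optimal.

\begin{Theorem}\label{T:local}
(i) For every $\epsilon>0$ there is $\delta>0$ such that, if $f$ is transcendental and holomorphic on $\Delta_R$, then $\mu_n(\delta R)\le(1+\epsilon)n^2$ for infinitely many $n$.

(ii) There is a transcendental function $f$, holomorphic near $0$, such that for every $n$ some non-zero $P\in\PP_n$ has $P_f$ vanishing at $0$ to order at least $(1-o(1))n^2$. So $1$ cannot be lowered in (i), for any of 1)--3).
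\end{Theorem}

If the value of the constant is not required, the domain and the compact set can be arbitrary.

\begin{Theorem}\label{T:domain}
Let $f$ be a transcendental holomorphic function on a domain $\Omega\subset\C$. There are integers $n_j\nearrow\infty$ with the following property. For every closed disk $U\subset\Omega$ and compact set $K\subset\Omega$ there is a constant $C$, depending only on $U,K,\Omega$, such that for all large $j$ and all non-zero $P\in\PP_{n_j}$ the function $P_f$ has at most $Cn_j^2$ zeros in $K$, and
$$\|P_f\|_K\le e^{Cn_j^2}\|P_f\|_U,\qquad \|P_f'\|_U\le Cn_j^2\|P_f\|_U.$$
\end{Theorem}

The bounds for $\mu_n$ and $e_n$ in Theorem \ref{T:entire} are asymptotically within a factor $2$ of the lower bounds valid for every $f$. We have not been able to decide whether $1$ can be replaced by $1/2$ for all {\it entire} functions. By Theorem \ref{T:local}(ii), no local argument can lower the constant.

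The proofs compare a polynomial $P$ of degree $n$ with a polynomial $Q$ of degree $q>n$ whose zero set approximates the graph much better. Near most solutions of $P_f=c$, the curve $P=c$ must then meet a translate of the curve $Q=0$. So $P_f$ is $nq$-valent outside a small set. The idea of playing approximants of different degrees against each other is that of Gelfond's transcendence criterion \cite{G}; see also \cite{DS}.

Section \ref{S:disk} adapts classical one-variable estimates to our needs. In Section \ref{S:tube} we bound polynomials from below on thin tubes around the graph, which is what makes it possible to find $Q$. The valency is estimated in Section \ref{S:val}, and doubling inequalities are derived in Section \ref{S:di}. The theorems are proved in Sections \ref{S:seq}--\ref{S:ex}.

\section{Growth and valency in a disk}\label{S:disk}

A function holomorphic on a closed disk is understood to be holomorphic near it. We begin with a version of Cartan's estimate (compare \cite[\S3.2]{Br1}) whose exponent tends to $1$ on small disks.

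\begin{Lemma}\label{L:cartan}
For $r,\eta\in(0,1)$ there is $\omega(r,\eta)>0$, tending to $0$ as $r\to0$ for fixed $\eta$, with the following property. If $F\not\equiv0$ is holomorphic and $|F|\le1$ in the open unit disk, then
$$|F|\ge M(r,F)^{1+\omega(r,\eta)}$$
on $\Delta_r$, outside finitely many disks with sum of radii at most $\eta r$.
\end{Lemma}

\begin{proof}
Let $s=\sqrt r$ and $h=-\log M(r,F)=-\log|F(z_1)|$, where $|z_1|=r$. Write $F=BF_1$, where $B$ is the Blaschke product with the zeros $a_1,\dots,a_m$ of $F$ in $\{|z|<s\}$. Then $|F_1|\le1$, so
$$h\ge-\log|B(z_1)|\ge m\ell,\qquad \ell=\log\frac{1+rs}{r+s}.$$
Harnack's inequality in $\{|z|<s\}$ gives, for $z\in\Delta_r$,
$$-\log|F_1(z)|\le-\Big(\frac{1+s}{1-s}\Big)^2\log|F_1(z_1)|.$$

Suppose that $k$ of the $a_i$ satisfy $|a_i|<2r$. For them $|z_1-a_i|\le3r$. By Cartan's lemma \cite[Ch.~I]{Le}, the product of their distances to $z$ is at least $(\eta r/2e)^k$ outside disks with sum of radii $\eta r$. The other $a_i$ satisfy $|z_1-a_i|\le3|z-a_i|$ for $z\in\Delta_r$. So on $\Delta_r$, outside these disks,
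$$\log\Big|\frac{B(z_1)}{B(z)}\Big|\le m\log\frac{6e(1+r)}{\eta(1-r)}.$$
Hence we can take
$\omega=\big(\frac{1+s}{1-s}\big)^2-1+\frac1\ell\log\frac{6e(1+r)}{\eta(1-r)}$.
\end{proof}

Next is a form of Cartwright's growth theorem for multivalent functions that allows an exceptional set. It is proved by the usual length--area method \cite[Ch.~2]{Ha}.

\begin{Lemma}\label{L:la}
Let $0<a<b<b'$, $d=\log(b'/b)$ and $\epsilon>0$. There is $\eta_0>0$, depending only on $\epsilon$, $a/b'$ and $b/b'$, with the following property. Let $E$ be a finite union of disks with sum of radii at most $\eta_0b'$. If $F$ is non-constant and holomorphic on $\Delta_{b'}$, and takes each value at no more than $D$ points of $G=\Delta_{b'}\setminus E$, then
$$\log\frac{M(b,F)}{M(a,F)}\le D\Big(e^{9/\sqrt d}+(1+\epsilon)\log\frac{b'}a\Big).$$
\end{Lemma}

\begin{proof}
Put $z=e^{x+iy}$ and $u=\log|F|$. For Borel functions $\psi\ge0$, the change of variables $w=F(z)$ gives
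\begin{equation}\label{e:area}
\iint_G\psi(u)(u_x^2+u_y^2)\,dx\,dy\le2\pi D\int_{\mathbb R}\psi(t)\,dt.
\end{equation}
Let $X$ be the set of $x\in(\log b,\log b')$ for which the circle $|z|=e^x$ misses $E$ and the zeros of $F$. Let $Y$ be the set of $y\in[0,2\pi)$ for which the segment $[ae^{iy},b'e^{iy}]$ misses them. If $\eta_0$ is small, then $|X|\ge d/2$ and $|Y|\ge2\pi/(1+\epsilon)$.

Set $u_0=\log M(b,F)$ and $v=\log(1+(u_0-u)^+/D)$. Use (\ref{e:area}) with $\psi(t)=(D+u_0-t)^{-2}$ for $t<u_0$, and $\psi=0$ otherwise. We get $\iint_Gv_y^2\le2\pi$, so $\int_0^{2\pi}v_y^2\,dy\le4\pi/d$ for some $x_0\in X$. By the maximum principle $v$ vanishes somewhere on the circle $|z|=e^{x_0}$. Therefore $v\le(8\pi^2/d)^{1/2}<9/\sqrt d$ on that circle, and there
$$u\ge u_2:=u_0-De^{9/\sqrt d}.$$

Let $u_1=\log M(a,F)$. We may assume $u_1<u_2$. Take for $\psi$ the indicator function of $(u_1,u_2)$. For $y\in Y$ the Cauchy--Schwarz inequality gives
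$$(u_2-u_1)^2\le\log\frac{b'}a\int_{\log a}^{x_0}\psi(u)u_x^2\,dx.$$
Integrating over $Y$ and using (\ref{e:area}), we obtain $u_2-u_1\le(1+\epsilon)D\log(b'/a)$.
\end{proof}

A single growth estimate implies all of 1)--3).

\begin{Lemma}\label{L:three}
Let $0<a<b$, and let $F\not\equiv0$ be holomorphic on $\Delta_b$ with $M(b,F)\le(b/a)^\nu M(a,F)$. Then, with $R=a$, $F$ satisfies 1), 2) and 3) with $\mu$ equal respectively to
$$\nu\,\log\frac ba\Big/\log\frac{a^2+b^2}{2ab},\qquad\nu,\qquad(1+o(1))\nu.$$
Here $o(1)$ depends only on $\nu$ and $b/a$, and tends to $0$ as $\nu\to\infty$.
\end{Lemma}

\begin{proof}
A Blaschke factor of $\Delta_b$ with zero in $\Delta_a$ has modulus at most $2ab/(a^2+b^2)$ on $\Delta_a$. This gives 1). The convexity of $\log M(r,F)$ in $\log r$ gives 2), and also $M(\beta r,F)\le\beta^\nu M(r,F)$ for $r\le a$, where $\beta=b/a$.

For 3), rescale so that $r=1=M(r,F)$. The $k$-th Taylor coefficient of $F$ is then at most $\beta^{\nu-k}$ in modulus. Let $T$ be the Taylor polynomial of degree $N=[\nu+\sqrt\nu]$. Both $F-T$ and $F'-T'$ are bounded on $\Delta$ by $\sigma=\sum_{k>N}k\beta^{\nu-k}=o(1)$. Bernstein's inequality for $T$ gives $M(1,F')\le N(1+\sigma)+\sigma$.
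\end{proof}

\section{Estimates on tubes around the graph}\label{S:tube}

In Sections \ref{S:tube}--\ref{S:di} we assume that $f$ is transcendental and holomorphic on $\Delta$, and that $|f|\le1/2$ there. Then $P_{f+t}(z)=P(z,f(z)+t)$ is bounded on $\Delta$ by $\|P\|$ whenever $|t|\le1/2$. No constant in these three sections depends on $f$.

Fix $0<r<1$. For $n\ge1$ define
$$h_n=\max\log\frac{\|P\|}{M(r,P_f)},\qquad
\lambda_n=\max\log\frac{M(r,(\partial P/\partial w)_f)}{M(r,P_f)},$$
the maxima being taken over non-zero $P\in\PP_n$. Both sequences are non-decreasing, and
\begin{equation}\label{e:basic}
h_n\ge\frac{n^2}2\log\frac1r,\qquad \log2\le\lambda_n\le h_n+\log2.
\end{equation}
The first inequality is the Schwarz lemma, applied to a function $P_f$ with a zero of order at least $n^2/2$ at $0$. The bounds on $\lambda_n$ follow by taking $P=w$, and from Cauchy's estimate.

The $k$-th derivative in $w$ of $P\in\PP_n$ is bounded on the graph over $\Delta_r$ by $e^{k\lambda_n}M(r,P_f)$. So Taylor's formula gives
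\begin{equation}\label{e:taylor}
M(r,P_{f+t}-P_f)\le2|t|e^{\lambda_n}M(r,P_f),\qquad|t|\le e^{-\lambda_n}.
\end{equation}

The next lemma shows that $h_n/n$ controls polynomials of all higher degrees, provided the graph is thickened by an amount as small as $e^{-h_n}$. The proof replaces the multivalued function $Q^{n/q}$ by a polynomial of degree $n$. We do this by the $L^2$ method of H\"ormander and Bombieri \cite{Bo}, as in Demailly's approximation of plurisubharmonic functions \cite{De}.

We use \cite[Theorem 4.4.2]{Ho}: if $\varphi$ is plurisubharmonic on $\C^2$ and $\alpha$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|^2e^{-\varphi}<\infty$, then $\bar\partial v=\alpha$ has a solution satisfying
$$\int|v|^2e^{-\varphi}(1+|\xi|^2)^{-2}\le\int|\alpha|^2e^{-\varphi}.$$
Here $\xi=(z,w)$, and the integrals are taken with respect to Lebesgue measure.

\begin{Lemma}\label{L:tube}
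There is $C_0=C_0(r)\ge1$ such that, if $2\le n\le q$, $0<\tau\le1/2$, $Q\in\PP_q$ and $\|Q\|=1$, then
$$\max_{|t|\le\tau}\log M(r,Q_{f+t})\ge-\frac{4q}n\Big(h_n+\log\frac{C_0q}\tau\Big).$$
\end{Lemma}

\begin{proof}
In this proof $c$ and $C$ denote absolute constants. Write the left side as $-qA$, and put $u=q^{-1}\log|Q|$, $s=\sqrt r$ and $k=n-1$. By the three circles theorem, $u\le-A/2$ on
$$T=\{(z,f(z)+t):\,|z|\le s,\ |t|\le\tau\}\subset\Delta^2.$$
The Bernstein--Walsh inequality gives
$$u\le\log\max\{1,|z|,|w|\}\le\tfrac12\log(1+|\xi|^2).$$

Choose $\xi_0\in\Delta^2$ with $|Q(\xi_0)|=1$. Since $|Q|\le e$ on $\Delta_{1+1/q}^2$, Cauchy's estimates show that $|Q|\ge1/2$ on the ball $B$ of center $\xi_0$ and radius $c/q$. Thus $e^{-2ku}\le4$ on $B$. Let $0\le\chi\le1$ be smooth, supported in $B$ and equal to $1$ on the ball of half the radius, with $|\bar\partial\chi|\le Cq$. For $\varphi=2ku+4\log|\xi-\xi_0|$ we have
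$$\int|\bar\partial\chi|^2e^{-\varphi}\le Cq^2.$$

Solve $\bar\partial v=\bar\partial\chi$ as above, and let $P=\chi-v$, an entire function. Near $\xi_0$ the function $v$ is holomorphic and $e^{-\varphi}$ is not integrable. Hence $v(\xi_0)=0$ and $P(\xi_0)=1$. Since $|\xi-\xi_0|^4\le C(1+|\xi|^2)^2$, we have
\begin{equation}\label{e:L2}
\int|P|^2e^{-2ku}(1+|\xi|^2)^{-4}\le Cq^2.
\end{equation}
In particular $\int|P|^2(1+|\xi|^2)^{-k-4}<\infty$, so $P$ is a polynomial of degree at most $k+1=n$.

By (\ref{e:L2}), $\int_T|P|^2\le Cq^2e^{-kA}$. The map $(z,t)\mapsto(z,f(z)+t)$ preserves Lebesgue measure. The submean inequality in the variables $(z,t)$, on bidisks of radii $s-r$ and $\tau$, therefore gives
$$M(r,P_f)\le\frac{C_0q}\tau\,e^{-kA/2}.$$
As $\|P\|\ge1$, we get $kA/2\le h_n+\log(C_0q/\tau)$. It remains to note that $k\ge n/2$.
\end{proof}

\begin{Corollary}\label{C:lambda}
If $2\le k\le q$, then
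$$\lambda_q\ge\frac k{4q}\,h_q-h_k-\log(C_0q)-1.$$
\end{Corollary}

\begin{proof}
Take $Q\in\PP_q$ with $\|Q\|=1$ and $M(r,Q_f)=e^{-h_q}$, and let $\tau=e^{-\lambda_q}$. By (\ref{e:taylor}), $M(r,Q_{f+t})\le3e^{-h_q}$ for $|t|\le\tau$. Apply Lemma \ref{L:tube} with $n=k$.
\end{proof}

\section{Estimates for the valency}\label{S:val}

Suppose that $Q$ is much smaller on the graph than on a translate of it, and that polynomials of degree $n$ hardly change under so small a translation. We show that these polynomials then have bounded valency on most of the graph. Given $0<\eta<1$, we set
$$\omega=\max\{\omega(r,\eta),\,\omega(\sqrt r,\eta)\}.$$

\begin{Proposition}\label{P:val}
For $0<b'<r$ there is $C_1=C_1(b',r,\eta)\ge\log4$ with the following property. Let $n,q\ge1$, $\tau>0$, $0<\theta<1$ and $|t_0|\le\theta\tau$. Let $Q\in\PP_q$, $\|Q\|=1$, and put
$$A_0=-\log M(r,Q_f),\qquad A_1=-\log M(r,Q_{f+t_0}).$$
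Assume that
\begin{equation}\label{e:a}
\log(1/\tau)\ge\lambda_n+2\omega h_n+C_1,
\end{equation}
\begin{equation}\label{e:b}
(1+\omega)A_1<\frac{1-\theta}{1+\theta}\,A_0.
\end{equation}
Then for every non-constant $P\in\PP_n$ there is a finite union $E$ of disks, with sum of radii at most $2\eta r$, such that $P_f$ takes each value at no more than $nq$ points of $\Delta_{b'}\setminus E$.
\end{Proposition}

\begin{proof}
Let $s=\sqrt r$ and $d=r-b'$. Choose $C_1$ so that $e^{C_1}>64d^{-2}(1-s)^{-2\omega}$. Then $\tau\le1/4$.

Replacing $P$ by a non-constant affine function of $P$ does not affect the conclusion. So we may assume that $\|P\|=1$ and that $F=P_f$ vanishes at $0$. Then $M:=M(r,F)\ge e^{-h_n}$ and $M(r,F')\ge M$.

The function $(1-s)F'(sz)$ is bounded by $1$ in the unit disk. Apply Lemma \ref{L:cartan} to it, with radius $s$, and to $Q_{f+t_0}$, with radius $r$. We obtain a set $E$ of the stated size such that on $\Delta_r\setminus E$
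\begin{equation}\label{e:good}
|F'|\ge\kappa M,\qquad|Q_{f+t_0}|\ge e^{-(1+\omega)A_1},
\end{equation}
where $\kappa=(1-s)^\omega e^{-\omega h_n}\le1$.

Fix a value $c$ and a point $z_0\in\Delta_{b'}\setminus E$ with $F(z_0)=c$. Let $V$ be the closed disk of center $z_0$ and radius $\kappa d^2/16$. On $V$ we have $|F''|\le8M/d^2$, hence $|F'-F'(z_0)|\le\kappa M/2$. So $z_0$ is the only zero of $F-c$ in $V$, it is simple, and
$$|F-c|\ge\kappa^2d^2M/32\quad\text{on }\partial V.$$
By (\ref{e:taylor}) and (\ref{e:a}), $|P_{f+t}-F|<\kappa^2d^2M/32$ on $V$ for $|t|\le\tau$. By Rouch\'e's theorem, $P_{f+t}-c$ has exactly one zero $\zeta(t)$ in $V$, and this zero is simple. The function $\zeta$ is holomorphic for $|t|<\tau$, and $\zeta(0)=z_0$.

Now consider, for $|t|<\tau$,
$$H(t)=Q\big(\zeta(t),f(\zeta(t))+t+t_0\big).$$
We have $|H|\le1$ and $|H(-t_0)|\le e^{-A_0}$, while $|H(0)|\ge e^{-(1+\omega)A_1}$ by (\ref{e:good}). If $H$ had no zeros, Harnack's inequality for $-\log|H|$ would give
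$$A_0\le\frac{1+\theta}{1-\theta}(1+\omega)A_1,$$
contrary to (\ref{e:b}). Hence $H(t_1)=0$ for some $|t_1|<\tau$.

The point $\big(\zeta(t_1),f(\zeta(t_1))+t_1\big)$ is a common zero of the polynomials $P(z,w)-c$ and $Q(z,w+t_0)$. By the implicit function theorem, the curve $P=c$ is parametrized near this point by $t\mapsto(\zeta(t),f(\zeta(t))+t)$. As $H\not\equiv0$, the common zero is isolated.

Suppose that two solutions $z_0,\tilde z_0$ of $F=c$ lead to the same common zero. Then the corresponding functions $\zeta,\tilde\zeta$ agree near $t_1$. So they agree identically, and $z_0=\tilde z_0$. By Bezout's theorem the two polynomials have at most $nq$ isolated common zeros, and the proposition follows.
\end{proof}

\section{Doubling inequalities}\label{S:di}

We apply Proposition \ref{P:val} in two ways. The first works for arbitrary radii, but needs $q$ to be much larger than $n$.

\begin{Proposition}\label{P:rough}
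For $0<a<b<r<1$ there is $C_2=C_2(a,b,r)$ such that, if $2\le n\le q$ and
$$\frac{h_q}q\ge C_2\,\frac{h_n+\log q}n,$$
then $M(b,P_f)\le e^{C_2nq}M(a,P_f)$ for all $P\in\PP_n$.
\end{Proposition}

\begin{proof}
Let $b'=(b+r)/2$. Take $\eta_0$ from Lemma \ref{L:la} with $\epsilon=1$, and choose $\eta$ with $2\eta r\le\eta_0b'$. Define $\tau$ by equality in (\ref{e:a}). By (\ref{e:basic}), $\log(1/\tau)\le Ch_n$, where $C$ denotes constants depending only on $a,b,r$.

Let $\theta=1/3$, and let $Q\in\PP_q$ satisfy $\|Q\|=1$ and $A_0=h_q$. Lemma \ref{L:tube}, applied with $\tau/3$, gives a point $t_0$ with $|t_0|\le\theta\tau$ and
$$A_1\le C\,\frac qn\,(h_n+\log q).$$
So (\ref{e:b}) holds if $C_2$ is large. The conclusion follows from Proposition \ref{P:val} and Lemma \ref{L:la} with $D=nq$, after increasing $C_2$.
\end{proof}

When $r$ is small, so is $\omega$, and a modest increase in $\lambda_n$ is enough. This allows the two degrees to be nearly equal.

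\begin{Proposition}\label{P:sharp}
For every $\epsilon>0$ there are $0<a<r<1$ and $k_0$, depending only on $\epsilon$, with the following property. If $k\ge k_0$ and $h_{64k}\ge2^{11}h_k$, then there is an integer $n$ such that
$$k\le n<64k,\qquad h_n\le2^{11}h_k,\qquad\mu_n(a)\le(1+\epsilon)n^2.$$
\end{Proposition}

\begin{proof}
We first fix the constants. Take $\epsilon_1>0$ with $(1+\epsilon_1)^4\le1+\epsilon$. Take $L>1$ so large that
$$e^9+(1+\epsilon_1)(L+1)\le(1+\epsilon_1)^2L,\qquad\frac L{L-\log2}\le1+\epsilon_1.$$
We will use the radii $b'=r/2$, $b=b'/e$ and $a=be^{-L}$. The number $\eta_0$ given by Lemma \ref{L:la} for these radii and $\epsilon_1$ does not depend on $r$. Fix $\eta\in(0,1)$ with $4\eta\le\eta_0$. Let $J$ be an integer with $(1+\epsilon_1/2)^J\ge64$, and put $\gamma=1/(512J)$. Now choose $r$ so small that $\omega\le\gamma/10$. Below, ``large'' refers to a bound depending only on these choices.

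Let $q$ be the least integer greater than $k$ with $h_q/q\ge32h_k/k$. By hypothesis $q\le64k$, and by minimality $h_n\le2^{11}h_k$ for $k\le n<q$. Put $h=h_q$. For large $k$, Corollary \ref{C:lambda} and (\ref{e:basic}) give
$$\lambda_q-\lambda_k\ge\frac k{4q}\,h-4h_k\ge\frac k{8q}\,h\ge\frac h{512}.$$
Set $q_0=k$ and $q_{i+1}=\min\{q,[(1+\epsilon_1)q_i]\}$. If $k\ge2/\epsilon_1$, then $q_J=q$. So two consecutive terms $n,n'$ of this sequence satisfy
$$k\le n<n'\le q,\qquad n'\le(1+\epsilon_1)n,\qquad\lambda_{n'}-\lambda_n\ge\gamma h.$$

Let $Q\in\PP_{n'}$, $\|Q\|=1$, attain the maximum in the definition of $\lambda_{n'}$. Then $A_0\le h_{n'}\le h$. Put
$$\theta=e^{-\gamma h/4},\qquad\tau=\theta e^{-\lambda_n}.$$
Since $2\omega h_n\le\gamma h/5$, and $h$ is large by (\ref{e:basic}), condition (\ref{e:a}) holds. By Cauchy's estimate in the variable $t$, there is $t_0$ with $|t_0|=\theta\tau$ and
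$$M(r,Q_{f+t_0})\ge\theta\tau\,M(r,(\partial Q/\partial w)_f)=\theta\tau\,e^{\lambda_{n'}-A_0}\ge e^{\gamma h/2-A_0}.$$
Thus $0\le A_1\le A_0-\gamma h/2$. For large $k$ we have $\theta<\gamma/5$, and then
$$(1+\omega)A_1\le A_0-\frac{2\gamma}5\,h<A_0-2\theta h\le\frac{1-\theta}{1+\theta}\,A_0.$$
This is (\ref{e:b}).

Apply Proposition \ref{P:val} with the degrees $n$ and $n'$, and then Lemma \ref{L:la} with $D=nn'$ and $d=1$. For all $P\in\PP_n$ we obtain
$$M(b,P_f)\le(b/a)^\nu M(a,P_f),\qquad\nu=(1+\epsilon_1)^3n^2.$$
For large $k$, Lemma \ref{L:three} gives $\mu_n(a)\le(1+\epsilon_1)\nu\le(1+\epsilon)n^2$.
\end{proof}

\section{Sequences of degrees}\label{S:seq}

The hypotheses of the last two propositions hold infinitely often, because $h_n$ grows at least quadratically.

\begin{proof}[Proof of Theorem \ref{T:local}(i)]
The function
\begin{equation}\label{e:g}
g(z)=\frac{f(Rz)}{2M(R,f)}
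\end{equation}
satisfies the assumptions of Section \ref{S:tube}, and $\mu_n(aR,f)=\mu_n(a,g)$. Take $a,r$ from Proposition \ref{P:sharp}, and let $h_n$ refer to $g$.

If $h_{64k}<2^{11}h_k$ held for all large $k$, then for a fixed large $k$ we would have $h_{64^lk}=O(2^{11l})$. This contradicts (\ref{e:basic}), since $64^2=2^{12}$. So Proposition \ref{P:sharp} applies to infinitely many $k$, and we can take $\delta=a$.
\end{proof}

The first assertion of Theorem \ref{T:entire} follows. Let $\epsilon_j=1/j$ and $R_j=j$, apply Theorem \ref{T:local}(i) with $R=j/\delta(\epsilon_j)$, and choose $n_j>n_{j-1}$.

\begin{proof}[Proof of Theorem \ref{T:domain}]
For a closed disk $V\subset\Omega$, let $e_n(V)$ be the maximum of $\log(\|P\|/\|P_f\|_V)$ over non-zero $P\in\PP_n$. Fix a closed disk $V_0\subset\Omega$, independent of $f$. On a relatively compact subdomain containing $V\cup V_0$ we have $|P_f|\le e^{O(n)}\|P\|$. So the two constants theorem gives $\alpha\in(0,1)$, depending only on $V,V_0,\Omega$, such that
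$$e_n(V)\ge\alpha e_n(V_0)-O(n),\qquad e_n(V_0)\ge\alpha e_n(V)-O(n).$$

Let $V'\subsetneq V''$ be concentric closed disks in $\Omega$. After a translation, write $V'=\Delta_{aR}$ and $V''=\Delta_{bR}$, where $a<b<1$ and $\Delta_R\subset\Omega$. Fix $r\in(b,1)$, and let $V=\Delta_{rR}$. Let $h_n$ refer to the function (\ref{e:g}). By the Bernstein--Walsh inequality, $h_n=e_n(V)+O(n)$. In view of (\ref{e:basic}), for large $n$
\begin{equation}\label{e:comp}
\frac\alpha2\,e_n(V_0)\le h_n\le\frac2\alpha\,e_n(V_0).
\end{equation}

In particular $e_n(V_0)/n^{3/2}\to\infty$. Hence there are infinitely many $n$ such that
$$\frac{e_q(V_0)}{q^{3/2}}\ge\frac{e_n(V_0)}{n^{3/2}}\quad\text{for all }q\ge n.$$
Let $\{n_j\}$ be the sequence of these integers. It does not depend on $V'$ or $V''$.

Choose an integer $N\ge1$ with $\alpha^2\sqrt N\ge8C_2(a,b,r)$. For $n=n_j$ large and $q=Nn$, (\ref{e:comp}) gives
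$$\frac{h_q}q\ge\frac{\alpha^2\sqrt N}4\,\frac{h_n}n\ge C_2\,\frac{h_n+\log q}n.$$
By Proposition \ref{P:rough},
$$\|P_f\|_{V''}\le e^{C_2Nn_j^2}\|P_f\|_{V'},\qquad P\in\PP_{n_j}.$$

Lemma \ref{L:three} now yields the Bezout and Markov inequalities on every closed disk in $\Omega$. Covering $K$ by finitely many such disks, we get the bound on the zeros. Finally, each point of $K$ is interior to the last member of a finite chain of closed disks $U=U_0,U_1,\dots,U_l$, where $U_{i+1}$ lies in a closed disk in $\Omega$ concentric with $U_i$. Iterating the last inequality along finitely many such chains bounds $\|P_f\|_K$.
\end{proof}

\section{Functions of finite order}\label{S:fo}

We now prove the second assertion of Theorem \ref{T:entire}. Let $f$ be entire of order $0<\rho<\infty$, and put $m(t)=\log M(t,f)$. As in \cite{CP3}, we work at radii where $m$ touches its proximate order \cite[Theorem I.16]{Le}. Such radii form a sequence $t_i\to\infty$ with
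\begin{equation}\label{e:peak}
\frac{\log m(t_i)}{\log t_i}\to\rho,\qquad
\limsup_{i\to\infty}\frac{m(ct_i)}{m(t_i)}\le c^\rho\quad\text{for every }c>0.
\end{equation}

Fix $\epsilon>0$, and take $a,r,k_0$ from Proposition \ref{P:sharp}. For large $i$, put $t=t_i$ and $R=2t/r$, and let $h_n$ refer to the function $g$ in (\ref{e:g}). Constants $C$ may now depend on $f$ and $\epsilon$, but not on $i$.

For $P\in\PP_n$ set $\tilde P(z,w)=P(Rz,2M(R,f)w)$. Then $\tilde P_g(z)=P_f(Rz)$. By (\ref{e:peak}) and the Bernstein--Walsh inequality,
$$\|P\|\le\|\tilde P\|\le e^{Cnm(t)}\|P\|.$$
In particular $h_2\le e_2+Cm(t)\le Cm(t)$.

We first find a degree at which $h_n$ is quadratic. Fix $c\in(0,1)$ with $c^\rho<1/2$. Let $C_2=C_2(cr/2,r/2,r)$ and $k_1=[m(t)/(5C_2)]$. By (\ref{e:peak}), for large $i$,
$$\log\frac{M(r/2,g)}{M(cr/2,g)}=m(t)-m(ct)\ge\frac{m(t)}2>2C_2k_1.$$
So the conclusion of Proposition \ref{P:rough}, with $n=2$ and $q=k_1$, fails for the polynomial $w$. Its hypothesis must then fail too, and we get
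$$h_{k_1}\le C_2k_1(h_2+\log k_1)/2\le Ck_1^2.$$

Let $l\ge0$ be the least integer such that $k=64^lk_1$ satisfies $h_{64k}\ge2^{11}h_k$. It exists, as in Section \ref{S:seq}. Then
$$h_k\le2^{11l}h_{k_1}\le C2^{-l}k^2,$$
so $l\le C$ by (\ref{e:basic}). Proposition \ref{P:sharp} gives an integer $n$ with
$$k_1\le n\le Ck_1,\qquad h_n\le Cn^2,\qquad\mu_n(aR,f)\le(1+\epsilon)n^2.$$
Since $n$ is comparable to $m(t)$, (\ref{e:peak}) shows that $aR=n^{1/\rho+o(1)}$ as $i\to\infty$.

It remains to estimate $e_n$. Let $P\in\PP_n$ with $\|\tilde P\|=1$. By the three circles theorem,
$$\log M(aR,P_f)=\log M(a,\tilde P_g)\ge-\frac{\log a}{\log r}\,h_n\ge-Cn^2.$$
The doubling inequality between the radii $1$ and $aR$ gives
$$\log M(1,P_f)\ge-Cn^2-(1+\epsilon)n^2\log(aR).$$
As $\|P\|\le1$, we conclude that
$$e_n\le\Big(\frac{1+\epsilon}\rho+o(1)\Big)n^2\log n.$$
Taking $\epsilon=1/j$, and then $i$ sufficiently large in terms of $j$, completes the proof of Theorem \ref{T:entire}.\qed

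\section{The optimal local constant}\label{S:ex}

To prove Theorem \ref{T:local}(ii), we construct a graph as the limit of algebraic curves, each meeting the next at a single point with the full Bezout multiplicity. The recursion is modelled on MacLane's key polynomials \cite{Ma}. Let
$$P_0=z,\qquad P_1=w,\qquad P_{j+1}=P_j-P_{j-1}^{\,j(j+1)},\quad j\ge1.$$
By induction, $\deg P_j\le j!$ and $P_j(0,0)=0$. Also $|P_j|\le1/4$ on $\Delta_{1/8}^2$, because $1/8+\sum_{i\ge1}4^{-i(i+1)}<1/4$. Hence the $P_j$ converge uniformly on this bidisk to
$$\Phi=w-\sum_{i\ge1}P_{i-1}^{\,i(i+1)}.$$
Since $\Phi(0,0)=0$ and $\partial\Phi/\partial w(0,0)=1$, the equation $\Phi(z,f(z))=0$ defines a holomorphic function $f$ near $0$ with $f(0)=0$.

Let $p_j=(P_j)_f$, and let $\nu_j\in[1,\infty]$ be its order of vanishing at $0$.

\begin{Lemma}\label{L:ord}
We have $\nu_j=j!\,(j+1)!$ for all $j\ge0$.
\end{Lemma}

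\begin{proof}
Clearly $\nu_0=1$. Let $j\ge1$, assume the formula for $j-1$, and put $\nu=\min_{i\ge j}\nu_i$. Since $p_j-p_{j+1}=p_{j-1}^{\,j(j+1)}\not\equiv0$, the number $\nu$ is finite. The equation $\Phi=0$ gives
$$p_l=\sum_{i\ge l}p_{i-1}^{\,i(i+1)},\qquad l\ge1,$$
so $\nu_l\ge2\nu$ for all $l\ge j+1$. Therefore $\nu=\nu_j<\nu_{j+1}$. It follows that $\nu_j$ is the order of $p_j-p_{j+1}$, which is $j(j+1)\nu_{j-1}$.
\end{proof}

The function $f$ is transcendental. Otherwise its graph would lie on an irreducible curve of some degree $d$. As $p_j\not\equiv0$, Bezout's theorem would give $\nu_j\le d\cdot j!$ for all $j$, contradicting Lemma \ref{L:ord}.

Given $n\ge1$, choose $j$ with $j!\le n<(j+1)!$, and let $l=[n/j!]$. Then $1\le l\le j$ and $n<(l+1)\,j!$. The polynomial $P_j^{\,l}$ belongs to $\PP_n$, and its restriction to the graph vanishes at $0$ to order
$$l(j+1)(j!)^2>\frac{l(j+1)}{(l+1)^2}\,n^2\ge\frac j{j+1}\,n^2.$$
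Since $j\to\infty$ with $n$, Theorem \ref{T:local}(ii) is proved.\qed

\end{document}
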